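\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CY}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ud}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
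\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unramified relative characters]{A Short Proof of the Unramified Formula for Ten Strongly Tempered Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Zhang expressed the unramified local relative characters of ten strongly tempered spherical varieties as quotients of $L$-values. We prove their formula by one argument that covers all ten models, reductive or not and split or not. The integral over the open orbit, divided by its expected value, is a Weyl invariant formal series supported in a half-space. It therefore equals its part of degree zero, which is a point count over the residue field. No sum over the Weyl group has to be evaluated, and the same argument proves the convergence of the relative character.
\end{abstract}

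\maketitle
\tableofcontents

\section{Introduction and main results}

Consider a reductive group $G$ over a number field and a spherical subgroup $H$. The conjectures of Ichino--Ikeda \cite{II} and Sakellaridis--Venkatesh \cite{SV} factor the squared $H$-period of a cusp form into local relative characters. For a strongly tempered pair these are integrals of matrix coefficients over $H$, and their unramified values determine the $L$-function attached to the period.

These values were found in \cite{II} and \cite{H} for the reductive Gan--Gross--Prasad models, in \cite{L} for the Bessel models, and in \cite{LM} for the Whittaker model. Sakellaridis \cite{Sa} gave a general method for split groups. Building on it, Wan and Zhang \cite{WZ} treated ten further models, among them the Ginzburg--Rallis model and a model on $E_7$. The purpose of this paper is to give a short proof of their formula.

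\subsection{The local relative character}
Let $F$ be a $p$-adic field with ring of integers $\CO$, uniformizer $\varpi$ and residue field $\BF_q$. As in \cite{WZ}, $p$ is odd. Let $\psi$ be an additive character of conductor $\CO$. The models are listed in Table \ref{table}, and their definitions are recalled in Sections \ref{sec:GSp}--\ref{sec:nonred}. The unitary groups are attached to a split or unramified quadratic algebra, and all groups have their natural structures over $\CO$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
No. & $G$ & $H$ & $\rho_X$\\ \hline
1 & $\GL_4\times\GL_2$ & $\GL_2\times\GL_2$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
2 & $\GU_4\times\GU_2$ & $(\GU_2\times\GU_2)^0$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$\\
3 & $\GSp_6\times\GSp_4$ & $(\GSp_4\times\GSp_2)^0$ & $\Spin_7\otimes\Spin_5$\\
4 & $\GL_6$ & $\GL_2\ltimes U$ & $\wedge^3$\\
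5 & $\GU_6$ & $\GU_2\ltimes U$ & $\wedge^3$\\
6 & $\GSp_{10}$ & $\GL_2\ltimes U$ & $\Spin_{11}$\\
7 & $\GSp_6\times\GL_2$ & $\GL_2\ltimes U$ & $\Spin_7\otimes\std_2$\\
8 & $\GSO_8\times\GL_2$ & $\GL_2\ltimes U$ & $\HSpin_8\otimes\std_2$\\
9 & $\GSO_{12}$ & $\GL_2\ltimes U$ & $\HSpin_{12}$\\
10 & $E_7$ (adjoint) & $\PGL_2\ltimes U$ & $\omega_7$\\ \hline
\end{tabular}
\medskip
\caption{The models of \cite{WZ}. The superscript $0$ means that the two similitude factors agree.}\label{table}
\end{table}

In Models 4--10 we have $H=H_0\ltimes U$, where $U$ is the unipotent radical of a parabolic subgroup, and $H$ carries a homomorphism $\lambda:H\to\BG_a$ that is trivial on $H_0$. In Models 1--3 we put $H_0=H$ and $\lambda=0$. Let $Z$ be the intersection of $H$ with the center of $G$.

Let $\pi$ be an irreducible tempered unramified representation of $G(F)$ on which $Z(F)$ acts trivially, and let $\phi$ be its spherical matrix coefficient with $\phi(1)=1$. Haar measures always give volume $1$ to the integral points. The local relative character is $I(\phi)=\lim_{n\to\infty}I_n(\phi)$, where
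\[
I_n(\phi)=\int_{\{h\in H(F)/Z(F)\,:\,|\lambda(h)|\le q^n\}}\phi(h)\,\psi(\lambda(h))^{-1}\ud h .
\]
In Models 1--3 this is simply the integral of $\phi$. For a reductive group $M$ over $\CO$, let $\Delta_M(s)$ be the local $L$-factor of the dual of its motive. By Steinberg's formula \cite[(3.1)]{Gr},
\begin{equation}\label{eq:steinberg}
\Delta_M(1)=q^{\dim M}/|M(\BF_q)|.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{WZ}}]\label{main}
For every model in Table \ref{table} and every $n\ge1$, the integral $I_n(\phi)$ converges absolutely, and
\[
I(\phi)=I_n(\phi)=\frac{\Delta_G(1)}{\Delta_{H_0/Z}(1)}\cdot\frac{L(\frac12,\pi,\rho_X)}{L(1,\pi,\Ad)}.
\]
\end{thm}

\begin{rmk}
The computation in \cite{WZ} also uses a second regularization, in which $\psi^{-1}$ is replaced by the Fourier transform of a function on $\CO^\times$. Formula \eqref{eq:parseval} below covers both. The formulas of \cite{WZ} for Whittaker--Shintani functions away from the identity, and its results on local multiplicities, are neither used nor reproved here.
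\end{rmk}

\subsection{Earlier work and the idea of the proof}
The proof in \cite{WZ} first determines the whole Whittaker--Shintani function. This uses generic multiplicity one, intertwining operators, Casselman's basis, and matrix identities for the colors. The value at the identity then contains a sum over the Weyl group. When $H$ is reductive, that sum is constant by \cite[Theorem 7.2.1]{Sa} and is evaluated at a special character. For the seven other models it is evaluated one model at a time and one power of $q^{-1/2}$ at a time; the case of $E_7$ rests on that of $\GSO_{12}$, which rests on that of $\GL_6$. We know of no other proof of Theorem \ref{main}. Among recent related papers, \cite{Ge} proves multiplicity one for Models 6--10, and \cite{Bo} takes the formula of \cite{Sa} as an input.

We work only with the value at the identity, and regard it as a formal series $S$ in the cocharacters of a maximal torus. The Jacobian of the action of $H$ on the flag variety shows that $S$ is supported in the half-space $\langle2\rho,\cdot\rangle\ge0$, and that its part on the boundary is a constant $c$. Integrals over lattices in a plane show that $S/\beta$ is Weyl invariant, where $\beta$ is the expected half of the quotient of $L$-values. The longest Weyl element reverses the half-space, so $S=c\beta$. Apart from structure theory and \eqref{eq:steinberg}, we quote only Tate's local functional equation and the convergence of the Gindikin--Karpelevich integral.

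Several ingredients are borrowed. The factorization into two integrals over the open orbit is used in \cite{II} and \cite{WZ}. The reduction to rank one goes back to \cite{CS} and \cite{KMS}, and its treatment by the Fourier transform on the plane is taken from \cite{Sa}. Playing Weyl invariance against support in a cone is an old device, see for instance \cite{M}, and a convexity argument also underlies the affine case of \cite[Theorem 7.2.1]{Sa}. For affine varieties over function fields, the formula appears as an identity of formal series in \cite{SW}. Regularized unipotent integrals are treated as Fourier transforms in \cite[Section 6.3]{SV}.

What we add is to apply the support argument to the integral itself, where it works equally for Whittaker inductions and for unitary groups. In this form it also yields the constant and the convergence. Moreover all ten models contain the trilinear $\GL_2$-model, and this leaves little to check for each of them.

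\subsection{Organization of the paper}
Section \ref{sec:strategy} proves Theorem \ref{main} under three conditions (A), (B), (C), and gives criteria for them. We check the conditions for Model 3 in Section \ref{sec:GSp}, for Models 1 and 2 in Section \ref{sec:GL}, and for Models 4--10 in Section \ref{sec:nonred}.

\section{The strategy}\label{sec:strategy}

\subsection{Notation}
From now on $G$, $H$ and $H_0$ denote the quotients by $Z$. This does not change the theorem, because $H^1(F,Z)=1$ and both $\Delta_G(1)$ and $L(1,\pi,\Ad)$ are divided by $\Delta_Z(1)$. Put $K=G(\CO)$.

Let $E=F(\sqrt\epsilon)$, with $\epsilon\in\CO^\times$, be the unramified quadratic extension, and let $v$ be its valuation. Put $R=\CO$ if $G$ is split and $R=\CO_E$ otherwise, and let $\sigma$ generate $\mathrm{Aut}(R/\CO)$. Choose a Borel subgroup $B=TN$ over $\CO$ and a $\sigma$-stable pinning, that is, homomorphisms $\varphi_\alpha:\SL_2\to G$ over $R$ for the simple roots $\alpha$. Roots, cocharacters and the Weyl group are taken over $R$. Put
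\[
\Lambda=X_*(T)^\sigma=T(F)/T(\CO),\qquad \deg\nu=\langle2\rho,\nu\rangle\quad(\nu\in X_*(T)),
\]
where $2\rho$ is the sum of the positive roots. We write $[b]\in\Lambda$ for the class of $b\in B(F)$. The modular character of $B(F)$ is $\delta(b)=q^{-\deg[b]}$.

A $\sigma$-orbit $a$ of simple roots consists of one root $\alpha$ or of two orthogonal roots $\alpha,\sigma\alpha$. Let $F_a$ be $F$ or $E$ accordingly, with ring of integers $\CO_a$ and $q_a=q^{|a|}$. Define $\varphi_a:\SL_2(F_a)\to G(F)$ by $\varphi_\alpha(g)$ or by $\varphi_\alpha(g)\varphi_{\sigma\alpha}(\bar g)$. Put $a^\vee=\sum_{\alpha\in a}\alpha^\vee$ and $w_a=\prod_{\alpha\in a}w_\alpha$. The longest Weyl element $w_\ell$ is a product of elements $w_a$, and $\deg w_\ell\nu=-\deg\nu$.

Let $\Theta\subset X_*(T)$ be the set of weights of $\rho_X$. They have multiplicity one and are minuscule, and $\Theta$ is stable under the Weyl group, under $\sigma$ and under $-1$. The lists in Sections \ref{sec:GSp}--\ref{sec:nonred} show that all their degrees are odd. Put
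\[
\Theta^+=\{\gamma\in\Theta:\deg\gamma>0\},\qquad\Theta^1=\{\gamma\in\Theta:\deg\gamma=1\}.
\]

A \emph{series} is a formal sum $\sum_{\nu\in\Lambda}c_\nu e^\nu$ with complex coefficients. Series are integrated coefficient by coefficient. For $\varepsilon\ge0$ we use the submultiplicative norm $\sum|c_\nu|q^{-\varepsilon\deg\nu}$, written $\|\cdot\|_\varepsilon$. A series with finite $\|\cdot\|_0$ can be evaluated at the unitary characters $\theta$ of $\Lambda$, by $e^\nu(\theta)=\theta(\nu)$, and it is determined by these values. For a $\sigma$-orbit $o\subset X_*(T)$ with sum $\nu$ we write $e^o=e^\nu$. Define
\[
\beta=\frac{\prod_{o\subset\Phi^{\vee+}}(1-q^{-|o|}e^o)}{\prod_{o\subset\Theta^+}(1-q^{-|o|/2}e^o)},
\]
where $\Phi^{\vee+}$ is the set of positive coroots. We expand $\beta^{\pm1}$ by geometric series. Each expansion is $1$ plus terms of positive degree, has finitely many terms in each degree, and has finite $\|\cdot\|_0$.

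The representation $\pi$ is the unramified constituent of the principal series of a unitary character $\theta$ of $\Lambda$. Put $f_\theta(bk)=\theta([b])\delta(b)^{1/2}$ for $b\in B(F)$ and $k\in K$, so that $\phi(g)=\int_Kf_\theta(kg)\ud k$. If $G$ is not split, $\rho_X$ is extended to the $L$-group as in \cite[Section 6]{WZ}, with Frobenius permuting a basis of weight vectors. Frobenius also permutes suitable root vectors of the dual group, as no factor has type $A_{2m}$. Hence in all cases
\begin{equation}\label{eq:L}
|\beta(\theta)|^2=\beta(\theta)\beta(\theta^{-1})=\Delta_T(1)\,\frac{L(\frac12,\pi,\rho_X)}{L(1,\pi,\Ad)}.
\end{equation}

\subsection{Some reductions}
The first condition concerns the open orbit.

\begin{itemize}
\item[(A)] There is $\eta\in K$ such that the map $B\times H\to G$, $(b,h)\mapsto b^{-1}\eta h$, is an open immersion of $\CO$-schemes.
\end{itemize}

Let $\Omega$ be the image. By \eqref{eq:steinberg},
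\begin{equation}\label{eq:c}
c:=\vol(\Omega(\CO))=\frac{|B(\BF_q)|\,|H(\BF_q)|}{|G(\BF_q)|}=\frac{\Delta_G(1)}{\Delta_T(1)\Delta_{H_0}(1)}.
\end{equation}
For $g=b^{-1}\eta h$, let $\tau(g)\in T$ be the image of $b$ and put $\lambda(g)=\lambda(h)$. For $g\in\Omega(F)$ put $\nu(g)=[\tau(g)]$. The complement of $\Omega(F)$ has measure zero, so for $t\in\CO$ we may define
\[
Y_t(g)=q^{\deg\nu(g)/2}\,\psi(t\lambda(g))\,e^{\nu(g)},\qquad S_t=\int_KY_t(k)\ud k .
\]
Each coefficient of $S_t$ is the integral of a bounded function, so no regularization is needed.

\begin{prop}\label{prop}
\begin{enumerate}
\item For $t\in\CO^\times$ we have $S_t=c\beta$.
\item There is a constant $C$ such that $\|S_t\|_0\le C|t|^{-1/4}$ for all nonzero $t\in\CO$.
\end{enumerate}
\end{prop}

This is proved in the next subsection. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
On functions with $f(bg)=\delta(b)f(g)$, integration over $K$ is invariant under right translation by $G(F)$. It therefore induces a Haar measure on the unimodular group $H(F)$, and
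\begin{equation}\label{eq:measure}
\int_Kf(k)\ud k=c\int_{H(F)}f(\eta h)\ud h .
\end{equation}
The constant is found by taking $f|_K$ to be the characteristic function of $\Omega(\CO)$. If $\eta h=bk$, then $\nu(k)=[b]$ and $\lambda(k)=\lambda(h)$. So for any character $\theta$ of $\Lambda$ and any open set $X\subset F$,
\begin{equation}\label{eq:KH}
\int_{k\in K,\ \lambda(k)\in X}Y_0(k)(\theta)\ud k=c\int_{\lambda(h)\in X}f_\theta(\eta h)\ud h,
\end{equation}
and one side converges absolutely if the other does.

For $x\in F/\CO$ we have the identity of series
\[
\int_{k\in K,\ \lambda(k)\in x+\CO}Y_0(k)\ud k=\int_\CO S_t\,\psi(-tx)\ud t .
\]
The coefficients of $Y_0$ are nonnegative, and the right side has finite $\|\cdot\|_0$ by Proposition \ref{prop}(2). Thus for unitary $\theta$ the integral
\[
m_\theta(x)=\int_{\lambda(h)\in x+\CO}f_\theta(\eta h)\ud h
\]
converges absolutely, and it is the $x$-th Fourier coefficient of the function $t\mapsto c^{-1}S_t(\theta)$ on $\CO$. By the same bound this function is square integrable, so $m_\theta\in\ell^2(F/\CO)$.

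Applying \eqref{eq:measure} to $g\mapsto f_\theta(gh)\overline{f_\theta(g)}$ gives
$\phi(h)=c\int_{H(F)}f_\theta(\eta h'h)\overline{f_\theta(\eta h')}\ud h'$. Therefore
\[
\int_{\lambda(h)\in x+\CO}\phi(h)\ud h=c\sum_{x'\in F/\CO}m_\theta(x+x')\overline{m_\theta(x')}=c^{-1}\int_\CO|S_t(\theta)|^2\psi(-tx)\ud t .
\]
The double integral over $(h,h')$ converges absolutely, since $|f_\theta|=f_1$ and $m_1\in\ell^2$. The last step is Parseval's identity.

Let $\kappa$ be a locally constant function on $\CO$, and put $\hat\kappa(x)=\int_\CO\kappa(t)\psi(tx)\ud t$. This is a finitely supported function on $F/\CO$. Summing over $x$, we obtain the absolutely convergent integral
\begin{equation}\label{eq:parseval}
\int_{H(F)}\phi(h)\,\hat\kappa(\lambda(h))\ud h=c^{-1}\int_\CO\kappa(t)\,|S_t(\theta)|^2\ud t .
\end{equation}
If $\kappa$ is supported on $\CO^\times$ and has integral $1$, the right side is $c|\beta(\theta)|^2$ by Proposition \ref{prop}(1). If $\kappa$ is $q^n$ times the characteristic function of $-1+\varpi^n\CO$, the left side is $I_n(\phi)$. The theorem now follows from \eqref{eq:L} and \eqref{eq:c}.
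\end{proof}

\subsection{The computation of $S_t$}
We begin with the support of $S_t$.

\begin{lem}\label{lem:support}
The function $2\rho\circ\tau$ on $\Omega$ extends to a regular function on $G$. For $k\in K\cap\Omega(F)$ we have $\deg\nu(k)\ge0$, with equality exactly when $k\in\Omega(\CO)$. Consequently $S_t$ is $c$ plus terms of positive degree.
\end{lem}

\begin{proof}
Let $D(g)$ be the determinant of the map $\mathfrak h\to\mathfrak g/\mathfrak b$ induced by $\Ad(g)$. By (A) we can choose $\CO$-bases with $D(\eta)=1$. The adjoint action of $H$ on $\mathfrak h$ has determinant $1$, because $H$ is either reductive or has no characters. Hence $D(b^{-1}\eta h)=2\rho(b)$, and $\deg\nu(k)=v(D(k))\ge0$.

If equality holds, the $B\times H$-orbit of $k\bmod\varpi$ is open in the geometric special fiber of $G$. This fiber is irreducible, so the orbit is the special fiber of $\Omega$, and $k\in\Omega(\CO)$. Conversely, on $\Omega(\CO)=B(\CO)\eta H(\CO)$ we have $\nu=0$ and $Y_t=1$.
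\end{proof}

For an orbit $a$ of simple roots put $\Theta_a=\Theta^+\smallsetminus w_a\Theta^+$. The values of $\nu$ and $\lambda$ at $\varphi_a(g)\eta$ depend only on the bottom row of $g\in\SL_2(F_a)$. The second condition describes them. By \emph{coordinates} on a free module we mean a basis of its dual.

\begin{itemize}
\item[(B)] For each $a$ there are coordinates $x,y$ on $\CO_a^2$ such that, for almost all bottom rows, $\varphi_a(g)\eta$ lies in $\Omega(F)$ and one of the following lines applies.
\end{itemize}
\[
\begin{array}{llll}
\text{(B1)}& F_a=F,\ \sigma\gamma=\gamma,&\nu=v(x)\gamma+v(y)\gamma',&\lambda=0;\\[2pt]
\text{(B2)}& F_a=F,\ \sigma\gamma=\gamma',&\nu=v(x+y\sqrt\epsilon)\,a^\vee,&\lambda=0;\\[2pt]
\text{(B3)}& F_a=E,\ \sigma\gamma=\gamma,&\nu=v(x\bar y-\bar xy)\gamma+v(y)(\gamma'-\gamma),&\lambda=0;\\[2pt]
\text{(B4)}& \Theta_a=\emptyset,&\nu=v(y)\,a^\vee,&\lambda=\tr_{F_a/F}(x/y).
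\end{array}
\]
In (B1)--(B3) we require that $\Theta_a$ consist of two distinct weights $\gamma,\gamma'$, with $\deg\gamma=1$, $\gamma+\gamma'=a^\vee$ and $w_a\gamma=-\gamma'$.

Put
\[
L_a=\prod_{o\subset\Theta_a}(1-q^{-|o|/2}e^o)^{-1},\qquad\beta_a=(1-q_a^{-1}e^{a^\vee})L_a .
\]
Fix a nonzero $t\in\CO$. Let $n_a=v(t)$ in case (B4) and $n_a=0$ otherwise.

\begin{lem}\label{lem:rankone}
For $g\in K\cap\Omega(F)$ let $J_a(g)=\int_{\SL_2(\CO_a)}Y_t(\varphi_a(k)g)\ud k$. Then $\beta_a^{-1}J_a(g)$ is a Laurent polynomial, and $w_a$ multiplies it by $e^{-n_aa^\vee}$.
\end{lem}

\begin{proof}
Write $\CY$ for $Y_t(\varphi_a(\cdot)\eta)$, viewed as a function of the bottom row. It is multiplied by $q_ae^{a^\vee}$ when the row is multiplied by $\varpi$.

Write $g=u'\varphi_a(u)s\eta h$. Here $u'$ lies in the unipotent radical of the standard parabolic subgroup attached to $a$, $u$ is upper unipotent, $s\in T(F)$ and $h\in H(F)$. Moving $u'$ and $s$ to the left of $\varphi_a(k)$, we see that $Y_t(\varphi_a(k)g)$ is a constant times $e^{-[s]}\CY((0,1)km)$, where $m=u\cdot\diag(\alpha(s),1)$. The row $(0,1)km$ is uniformly distributed on $\CL\smallsetminus\varpi\CL$, where $\CL=\CO_a^2m$. The integral of $\CY$ over $\varpi\CL$ is $q_a^{-1}e^{a^\vee}$ times its integral over $\CL$. Hence $\beta_a^{-1}J_a(g)$ is a constant multiple of $e^{-[s]}Z_\CL$, where
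\[
Z_\CL=L_a^{-1}\int_\CL\CY(x,y)\ud x\ud y .
\]
Put $r=v(\alpha(s))$, so that $w_a[s]=[s]-ra^\vee$. We must show that $Z_\CL$ is a Laurent polynomial and that
\begin{equation}\label{eq:lattice}
w_aZ_\CL=e^{-(r+n_a)a^\vee}Z_\CL .
\end{equation}
In the coordinates $x,y$, the lattice $\CL$ has a basis $(\varpi^i,0)$, $(z,\varpi^j)$ with $i+j=r$.

\emph{Case} (B4). For $v(y)\ge j$ the variable $x$ runs over $z\varpi^{-j}y+\varpi^i\CO_a$. The integral of $\psi(\tr(tx/y))$ over this set is independent of $y$ if $v(y)\le i+n_a$, and is zero otherwise. So $Z_\CL$ is a constant multiple of $\sum_{j\le l\le i+n_a}e^{la^\vee}$, which satisfies \eqref{eq:lattice}.

\emph{Cases} (B1) \emph{and} (B2). Identify the $(x,y)$-plane with the algebra $A=F\times F$, respectively $A=E$. For $f\in C_c^\infty(A)$ and a unitary unramified character $\chi$ of $A^\times$, put
\[
Z(f,\chi)=L(\tfrac12,\chi)^{-1}\int_Af(\xi)\chi(\xi)|\xi|_A^{-1/2}\ud\xi .
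\]
By Tate \cite{T}, the integral converges absolutely, $Z(f,\chi)$ is a Laurent polynomial in $\chi$, and $Z(f,\chi)=Z(\hat f,\chi^{-1})$ for the Fourier transform with kernel $\psi(\tr(\xi\xi'))$.

For unitary $\theta$ we have $Z_\CL(\theta)=Z(1_\CL,\chi)$ with $\chi=\theta\circ\nu$, and $\chi(\varpi)=\theta(a^\vee)$. Replacing $\theta$ by $w_a\theta$ replaces $\chi$ by $\chi^*(\xi)=\chi(\bar\xi)^{-1}$. Let $\iota$ be a unit of trace zero in the maximal order of $A$. The form $\tr(\iota\xi\bar\xi')$ is alternating and unimodular, so the dual of $\CL$ for this form is $\varpi^{-r}\CL$. Thus $\widehat{1_\CL}=q^{-r}1_{\iota\varpi^{-r}\bar\CL}$, and Tate's equation becomes $Z(1_\CL,\chi)=\chi(\varpi)^rZ(1_\CL,\chi^*)$. This is \eqref{eq:lattice}.

\emph{Case} (B3). Both $\CY$ and $\CL$ are invariant under $\CO_E^\times$. Up to a constant, we may therefore integrate over $y\in F$ only, with the measure $|y|\ud y$. Write $x=x_0+x_1\sqrt\epsilon$ and $z=z_0+z_1\sqrt\epsilon$. Since $\deg\gamma'=3$,
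\[
\CY(x,y)\,|y|=|x_1y|^{-1/2}e^{v(x_1)\gamma+v(y)\gamma'} .
\]
The variable $x_0$ runs over a coset of $\varpi^i\CO$, and $(x_1,y)$ runs over the $\CO$-lattice with basis $(\varpi^i,0)$, $(z_1,\varpi^j)$. What remains is the integral of case (B1), with the same $r$.
\end{proof}

The last condition is needed only for part (2) of Proposition \ref{prop}.

\begin{itemize}
\item[(C)] $\|S_0\|_\varepsilon<\infty$ for every $\varepsilon>0$.
\end{itemize}

If $H$ is reductive, then $S_0=S_1$, and (C) follows from part (1).

\begin{proof}[Proof of Proposition \ref{prop}]
Put $S_t^\natural=\beta^{-1}S_t$. By Lemma \ref{lem:support}, it is $c$ plus terms of positive degree. The invariance of the measure on $K$ gives $S_t=\int_KJ_a(k)\ud k$, and hence
\[
S_t^\natural=\int_K(\beta_a/\beta)\cdot\beta_a^{-1}J_a(k)\ud k .
\]
Multiplication by $\beta^{-1}$ commutes with the integral, because $J_a(k)$ has no terms of negative degree, so that each coefficient of the product is a fixed finite sum. The element $w_a$ permutes the factors of $\beta_a/\beta$ and therefore fixes its expansion. Lemma \ref{lem:rankone} now gives $w_aS_t^\natural=e^{-n_aa^\vee}S_t^\natural$.

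Applying this along a fixed word for $w_\ell$, we get
\[
w_\ell S_t^\natural=e^{-v(t)\omega}S_t^\natural
\]
with $\omega\in\Lambda$ independent of $t$. If $e^\nu$ occurs in $S_t^\natural$, then so does $e^{w_\ell\nu+v(t)\omega}$. Both have nonnegative degree, so
\[
0\le\deg\nu\le v(t)\deg\omega .
\]
If $t$ is a unit, only degree zero occurs and $S_t^\natural=c$. This proves (1).

In general, the coefficients of $S_t$ are bounded in absolute value by those of $S_0$. The bound on the degrees then gives
\[
\|S_t\|_0\le\|\beta\|_0\,q^{\varepsilon v(t)\deg\omega}\,\|S_t^\natural\|_\varepsilon\le|t|^{-\varepsilon\deg\omega}\,\|\beta\|_0\,\|\beta^{-1}\|_0\,\|S_0\|_\varepsilon .
\]
Choosing $\varepsilon>0$ with $\varepsilon\deg\omega\le\frac14$ and using (C), we obtain (2).
\end{proof}

\subsection{The trilinear model and the roots of Type $T$}
We now give criteria for (A) and (B). For a simple root $\alpha$ put $\Theta_\alpha=\Theta^+\smallsetminus w_\alpha\Theta^+$. We have $\deg w_\alpha\gamma=\deg\gamma-2\langle\alpha,\gamma\rangle$, and the weights are minuscule of odd degree. Hence
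\begin{equation}\label{eq:Theta}
\Theta_\alpha=\{\gamma\in\Theta^1:\langle\alpha,\gamma\rangle=1\},
\end{equation}
and this set is stable under $\gamma\mapsto-w_\alpha\gamma=\alpha^\vee-\gamma$. In particular it is empty unless $\alpha^\vee$ is a sum of two elements of $\Theta^1$.

\begin{defn}
Assume (A). Let $\gamma,\gamma'\in\Theta_\alpha$ have sum $\alpha^\vee$. We say that $\alpha$ is of \emph{Type $T$ with colors $\gamma,\gamma'$} if there are $t_0\in T(R)$ and coordinates $x,y$ on $R^2$ with the following property. Whenever the bottom row of $g\in\SL_2$ has $xy\ne0$, the point $\varphi_\alpha(g)\eta$ lies in $\Omega$, and there $\tau=t_0\,\gamma(x)\gamma'(y)$ and $\lambda=0$.
\end{defn}

\begin{lem}\label{lem:T}
Suppose that $\Theta^1$ is linearly independent and that $\alpha$ is of Type $T$ with distinct colors $\gamma,\gamma'$. Then $\Theta_\alpha=\{\gamma,\gamma'\}$. If $G$ is split, $\{\alpha\}$ satisfies {\rm(B1)}. If $\sigma\gamma=\gamma'$, it satisfies {\rm(B2)}.
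\end{lem}

\begin{proof}
By independence, $\alpha^\vee$ is a sum of two elements of $\Theta^1$ in only one way. This gives the first two claims. Suppose $\sigma\gamma=\gamma'$, and let $g\in\SL_2(F)$ have bottom row $(x',y')$. Since $\nu=v(x)\gamma+v(y)\gamma'$ is fixed by $\sigma$, we have $v(x)=v(y)$. This common value is $\min(v(x'),v(y'))=v(x'+y'\sqrt\epsilon)$, which gives (B2).
\end{proof}

\begin{defn}
A parabolic subgroup $Q\supset B$ is \emph{trilinear} if the following hold.
\begin{enumerate}
\item The simple roots of its Levi subgroup $L$ are three pairwise orthogonal roots $\alpha_1,\alpha_2,\alpha_3$, and $\sigma$ exchanges $\alpha_1$ and $\alpha_2$ if $G$ is not split.
\item The restriction of $\varphi=\varphi_{\alpha_1}\varphi_{\alpha_2}\varphi_{\alpha_3}:\SL_2^3\to G$ to the diagonal induces an isomorphism of group schemes $\PGL_2\to H\cap Q$, and $\dim H=\dim G/B$.
\item The cocharacter $\gamma_0=\frac12(\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee)$, which is $s\mapsto\diag(s,1)$ in this $\PGL_2$, belongs to $\Theta$.
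\end{enumerate}
\end{defn}

In this situation put $\gamma_i=w_{\alpha_i}\gamma_0=\gamma_0-\alpha_i^\vee$ for $i=1,2,3$. These are linearly independent elements of $\Theta^1$, and $\gamma_i+\gamma_j=\alpha_k^\vee$ whenever $\{i,j,k\}=\{1,2,3\}$.

\begin{lem}\label{lem:trilinear}
Let $Q$ be trilinear. Then {\rm(A)} holds with some $\eta\in L(\CO)$, and $\alpha_k$ is of Type $T$ with colors $\gamma_i,\gamma_j$. If $\Theta^1$ is linearly independent, then {\rm(B)} holds for the orbits contained in $\{\alpha_1,\alpha_2,\alpha_3\}$.
\end{lem}

\begin{proof}
Let $d=1$ if $G$ is split and $d=\sqrt\epsilon$ otherwise. Put
\[
\eta=\varphi\left(\begin{pmatrix}1&0\\d&1\end{pmatrix},\begin{pmatrix}1&0\\-d&1\end{pmatrix},\begin{pmatrix}0&-1\\1&0\end{pmatrix}\right)\in L(\CO).
\]
The three bottom rows give points of $\BP^1(R)$ that are distinct modulo $\varpi$. The group scheme $H\cap\eta^{-1}B\eta$ is their common stabilizer in $H\cap Q=\PGL_2$, so it is trivial. The map in (A) is therefore a monomorphism between smooth $\CO$-schemes of the same dimension. It is then \'etale, and so an open immersion.

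Let $g_1,g_2,g_3\in\SL_2$ have pairwise independent bottom rows $r_1,r_2,r_3$. Over $\bar F$ such triples form one orbit, under upper triangular matrices acting on the left and the diagonal $\SL_2$ acting on the right. Hence $\varphi(g_1,g_2,g_3)$ lies in $\Omega$, $\lambda$ vanishes there, and
\begin{equation}\label{eq:trilinear}
\tau(\varphi(g_1,g_2,g_3))=t_0\,\gamma_1(\det(r_2,r_3))\,\gamma_2(\det(r_1,r_3))\,\gamma_3(\det(r_1,r_2))
\end{equation}
with $t_0$ constant. Indeed, both sides are invariant on the right, and both are multiplied by $\alpha_k^\vee(s)$ when $r_k$ is multiplied by $s$. Evaluation at $\eta$ shows $t_0\in T(R)$. Letting only $g_k$ vary, we see that $\alpha_k$ is of Type $T$ with colors $\gamma_i,\gamma_j$.

Now let $\Theta^1$ be independent. Lemma \ref{lem:T} gives (B) for the orbits with one element. It remains to treat $a=\{\alpha_1,\alpha_2\}$ when $G$ is not split. Take $r_1=(x,y)$, $r_2=(\bar x,\bar y)$ and $r_3=(1,0)$ in \eqref{eq:trilinear}. Since $\gamma_1+\gamma_2=\gamma_0-\gamma_3$, we get the formula of (B3) with $\gamma=\gamma_3$ and $\gamma'=\gamma_0$.

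Each $w_{\alpha_k}$ preserves $\{\pm\gamma_0,\dots,\pm\gamma_3\}$, and $\Theta_{\alpha_k}=\{\gamma_i,\gamma_j\}$. So it preserves $\Theta^+\smallsetminus\{\gamma_0,\dots,\gamma_3\}$. Finally $w_a\gamma_1=\gamma_2$, $w_a\gamma_3=-\gamma_0$ and $\gamma_3+\gamma_0=a^\vee$. Thus $\Theta_a=\{\gamma_3,\gamma_0\}$, and (B3) holds.
\end{proof}

\begin{rmk}\label{rmk:trilinear}
The lemma applies to the trilinear model $(L,\PGL_2)$ itself, with $\lambda=0$ and $\Theta=\{\pm\gamma_0,\dots,\pm\gamma_3\}$. This pair therefore satisfies (A) and (B). By Proposition \ref{prop}(1), its series $S_0^L$ has finite $\|\cdot\|_0$.
\end{rmk}

The other simple roots of the reductive models are handled by exhibiting one cocharacter. Let $P_\alpha\supset B$ be the parabolic subgroup whose Levi subgroup $L_\alpha$ has $\alpha$ as its only simple root.

\begin{lem}\label{lem:cochar}
Suppose that $H$ is reductive and that {\rm(A)} holds. Let $\mu$ be a cocharacter of $H\cap\eta^{-1}P_\alpha\eta$ over $R$ that is conjugate under $G(\bar F)$ to an element of $\Theta$. Then $\alpha$ is of Type $T$, and one of its colors is conjugate to $\mu$.
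\end{lem}

\begin{proof}
Let $\mu'$ be the projection of $\eta\mu\eta^{-1}$ to $L_\alpha$. It is conjugate to $\mu$, and the function $l\mapsto\tau(l\eta)$ on $L_\alpha$ is right invariant under $\mu'$. A cocharacter of $\PGL_2$ can be diagonalized over $R$. So there is $k\in\SL_2(R)$ such that $\gamma=\varphi_\alpha(k)\mu'\varphi_\alpha(k)^{-1}$ lies in $X_*(T)$ and $\langle\alpha,\gamma\rangle\ge0$. Then $\gamma\in\Theta$. If $\langle\alpha,\gamma\rangle$ were zero, $\eta\mu\eta^{-1}$ would lie in $B$, contrary to (A). Hence $\langle\alpha,\gamma\rangle=1$, and $\gamma'=\alpha^\vee-\gamma=-w_\alpha\gamma$ is in $\Theta$.

Write $\tau(x,y)=\tau(\varphi_\alpha(g)\eta)$, where $(x,y)$ is the bottom row of $gk^{-1}$. Invariance under $\mu'$ and equivariance under $B$ give
\[
\tau(sx,y)=\gamma(s)\tau(x,y),\qquad\tau(sx,sy)=\alpha^\vee(s)\tau(x,y).
\]
The domain of $\tau(x,y)$ is open, is stable under $\BG_m^2$, and meets the special fiber. It therefore contains $\BG_m^2$ over $R$, and $\tau(x,y)=\tau(1,1)\gamma(x)\gamma'(y)$ with $\tau(1,1)\in T(R)$.

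By Lemma \ref{lem:support}, the function $x^{\deg\gamma}y^{\deg\gamma'}$ is regular on $\SL_2$. Its two exponents are thus nonnegative. They are odd and have sum $2$, so both equal $1$. By \eqref{eq:Theta}, $\gamma$ and $\gamma'$ lie in $\Theta_\alpha$.
\end{proof}

\subsection{The summary}
To finish the proof of Theorem \ref{main}, it is enough to do the following for each model.
\begin{enumerate}
\item Find a trilinear parabolic subgroup. We are free to choose $B$ and the pinning for this purpose.
\item Treat the remaining simple roots, by Lemma \ref{lem:cochar} if $H$ is reductive and by checking (B4) otherwise.
\item List the degrees of the weights, and show that $\Theta^1$ is linearly independent.
\item Check (C) if $H$ is not reductive.
\end{enumerate}

\section{The model $(\GSp_6\times\GSp_4,(\GSp_4\times\GSp_2)^0)$}\label{sec:GSp}

Let $V$ be a symplectic plane over $\CO$, and let $V^-$ be $V$ with the opposite form. Put $V_6=V\oplus V^-\oplus V$, and let $V_4$ be the sum of the last two summands. Before division by $Z$, we have $G=\GSp(V_6)\times\GSp(V_4)$. The group $H$ is the stabilizer in $\GSp(V_6)$ of the decomposition $V_6=V\oplus V_4$, and it maps to the second factor by restriction. For $\ell\subset V$ we write $\ell(1,1,0)=\{(\xi,\xi,0):\xi\in\ell\}$, and likewise for other triples.

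Let $Q$ be the stabilizer of the isotropic planes $V(1,1,0)\subset V_6$ and $V(0,1,1)\subset V_4$. An element of $H$ that preserves the first plane preserves the middle summand, and acts on the first two summands by the same element of $\GL(V)$. It then preserves the third summand, by orthogonality. If it also preserves the second plane, it acts on the third summand by that same element. This argument works over any $\CO$-algebra, so $H\cap Q=\PGL(V)$.

Take the Levi subgroup of $Q$ that also preserves $V(1,-1,0)$ and $V(0,1,-1)$. Its three root subgroups $\SL(V)$ act on $V\oplus V^-\oplus0$, on $V(0,0,1)$, and on $V_4$ in the second factor of $G$. So $H\cap Q$ is diagonal in them. We have $\dim H=13=\dim G/B$. The set $\Theta$ consists of the cocharacters that act on each of $V_6$ and $V_4$ by $s$ on a Lagrangian and by $1$ on a complementary Lagrangian. It contains $\gamma_0$, so $Q$ is trilinear.

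The group $\eta^{-1}B\eta$ is the stabilizer of the flags
\begin{gather*}
\CF_1=\ell_1(1,1,0)\ \subset\ \CF_2=V(1,1,0)\ \subset\ \CF_3=\CF_2+\ell_2(0,0,1),\\
\CF_1'=\ell_3(0,1,1)\ \subset\ \CF_2'=V(0,1,1),
\end{gather*}
for three pairwise complementary lines $\ell_i\subset V$. The two remaining simple roots correspond to forgetting $\CF_2$ and to forgetting $\CF_2'$. Consider the Lagrangians
\[
X=\ell_1\oplus\ell_1\oplus\ell_2,\qquad X'=\ell_2(1,0,0)+V(0,1,1),\qquad X''=\ell_3\oplus\ell_3\oplus\ell_3 .
\]
Each is compatible with $V_6=V\oplus V_4$, and $V_6=X\oplus X'=X\oplus X''$. Let $\mu'(s)$ and $\mu''(s)$ in $H$ act by $s$ on $X$, and by $1$ on $X'$ and $X''$ respectively. Both cocharacters are conjugate to $\gamma_0$.

We have $\CF_1\subset X$ and $\CF_2'\subset X'$. Also $\CF_3$ is the sum of $\CF_1+\ell_2(0,0,1)\subset X$ and $\ell_2(1,1,1)\subset X'$. So $\mu'$ preserves $\CF_1,\CF_3,\CF_1',\CF_2'$. Similarly $\CF_2=\CF_1+\ell_3(1,1,0)$ and $\CF_1'\subset X''$, so $\mu''$ preserves $\CF_1,\CF_2,\CF_3,\CF_1'$. By Lemma \ref{lem:cochar}, both remaining roots are of Type $T$. The two colors of each are distinct, since a weight in $\Theta$ pairs nontrivially with roots of both factors of $G$ and so is not $\alpha^\vee/2$.

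The degrees of the weights are the $32$ sums $\pm3\pm2\pm1\pm2\pm1$. Such a sum is $1$ when the negated terms add up to $4$. This happens for $3+1$ (twice), $2+2$, and $2+1+1$ (twice). So $\Theta^1$ has five elements. Its span contains the five simple coroots, hence it is linearly independent. Lemmas \ref{lem:T} and \ref{lem:trilinear} now give (A) and (B), and Theorem \ref{main} is proved for Model 3.

\section{The models $(\GL_4\times\GL_2,\GL_2\times\GL_2)$ and $(\GU_4\times\GU_2,(\GU_2\times\GU_2)^0)$}\label{sec:GL}

In Model 1 let $V=\CO^2$ and $V_4=V\oplus V$. In Model 2 let $V$ be a hyperbolic Hermitian plane and $V_4=V\oplus V^-$. The two factors of $G$ act on $V_4$ and $V$, and $H$ consists of the elements $(\diag(h_1,h_2),h_2)$. Over $R$, Model 2 is Model 1 with an extra direct factor $\BG_m$ in $G$, which plays no role. We use the notation of Model 1 for both.

Let $Q$ be the stabilizer of $V(1,1)$, with the Levi subgroup that also preserves $V(1,-1)$. In Model 2 both planes are isotropic, so these subgroups are defined over $\CO$. The group $H\cap Q$ is cut out by $h_1=h_2$. It is a copy of $\PGL_2$, diagonal in the three root subgroups, which act on $V(1,1)$, on $V(1,-1)$, and on $V$ in the second factor. If $G$ is not split, $\sigma$ exchanges the first two. We have $\dim H=7=\dim G/B$, and $\gamma_0(s)=(\diag(s,1,s,1),\diag(s,1))$ is a weight of $\wedge^2\otimes\std_2$. So $Q$ is trilinear.

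Over $R$, the group $\eta^{-1}B\eta$ is the stabilizer of
\[
\CF_1=\ell_1(1,1)\ \subset\ \CF_2=V(1,1)\ \subset\ \CF_3=\CF_1+(\ell_2\oplus\ell_2)\qquad\text{and}\qquad\ell_3\subset V,
\]
for three pairwise complementary lines $\ell_i$. The remaining simple root $\alpha$ corresponds to forgetting $\CF_2$. Define $\mu(s)\in H$ by taking $h_2=1$ and letting $h_1$ act by $1$ on $\ell_1$ and by $s$ on $\ell_2$. It preserves $\CF_1$, $\CF_3$ and $\ell_3$, and it is conjugate to the weights $e_1,\dots,e_4$ of $\std_4$. These have degrees $3,1,-1,-3$. By Lemma \ref{lem:cochar}, $\alpha$ is of Type $T$ with the distinct colors $e_2$ and $-e_3$. If $G$ is not split, then $\sigma e_i=-e_{5-i}$, so $\sigma$ exchanges the colors.

The weights of $\wedge^2$ have degrees $4,2,0,0,-2,-4$, and those of $\std_2$ have degrees $\pm1$. Hence $\Theta^1=\{\gamma_1,\gamma_2,\gamma_3,e_2,-e_3\}$. Its span contains the four simple coroots, and also $e_2$, which is not a combination of coroots. So $\Theta^1$ is linearly independent. Lemmas \ref{lem:T} and \ref{lem:trilinear} give (A) and (B), and Theorem \ref{main} is proved for Models 1 and 2.

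\section{The non-reductive models}\label{sec:nonred}

\subsection{The models}
Models 4--10 have a common description; matrix realizations are given in \cite[Sections 5--8]{WZ}. Let $Q\supset B$ be the parabolic subgroup whose Levi subgroup $L$ has as simple roots the three nodes $\alpha_1,\alpha_2,\alpha_3$ in Table \ref{table2}. We use Bourbaki's numbering, and a prime marks the factor $\GL_2$. Then $U$ is the unipotent radical of the parabolic subgroup opposite to $Q$, and $H_0=\PGL_2$ is the image of the diagonal of $\SL_2^3$. In Models 4--9 this is the group of block diagonal elements with all $2\times2$ blocks equal.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
No. & nodes & degrees of the weights & weights of degree $1$\\ \hline
4, 5 & $1,5,3$ & $21-2(i+j+k)$, $1\le i<j<k\le6$ & $ijk=136,\ 145,\ 235$\\
7, 8 & $1,3,1'$ & $\pm3\pm2\pm1\pm1'$ & $\{3\},\ \{2,1\},\ \{2,1'\}$\\
6, 9 & $1,3,5$ & $\pm5\pm4\pm3\pm2\pm1$ & $\{5,2\},\ \{4,3\},\ \{4,2,1\}$\\
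10 & $2,5,7$ & as for 9, and $\pm17\pm2i$, $0\le i\le5$ & as for 9\\ \hline
\end{tabular}
\medskip
\caption{The sets in the last column indicate the terms with a minus sign.}\label{table2}
\end{table}

Over $R$, the abelianization of $U$ is a sum of $L$-modules, one for each simple root $\alpha$ outside $L$. If $\alpha$ is adjacent to two of the $\alpha_i$, the module is a space of $2\times2$ matrices, on which the two copies of $\SL_2$ act from the left and from the right. There $\lambda$ is a unit multiple of the trace. Otherwise $\alpha$ is adjacent to none of the $\alpha_i$. The module is then the root group of $-\alpha$, and $\lambda$ is a unit multiple of its coordinate.

Clearly $H\cap Q=H_0$ and $\dim H=\dim G/B$. In Models 4--9 the cocharacter $\gamma_0$ is $\diag(s,1)$ in every block, which is a weight of $\rho_X$. In Models 8 and 9 this specifies which half-spin representation occurs, in agreement with \cite{WZ}. For $E_7$, the weights of $\omega_7$ are the vectors $\frac12(\pm e_1\pm\dots\pm e_6)$ with an even number of minus signs and the vectors $\pm e_i\pm\frac12(e_8-e_7)$ with $i\le6$. They include $\gamma_0=\frac12(e_1+e_2-e_3+e_4-e_5+e_6)$. So $Q$ is trilinear in all cases.

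The degrees in Table \ref{table2} are read off from $\rho$. It equals $\frac12(5,3,\dots,-5)$ for $A_5$, $(m,\dots,1)$ for $C_m$, $(m-1,\dots,0)$ for $D_m$, and $(0,1,\dots,5,-\frac{17}2,\frac{17}2)$ for $E_7$. In each case exactly three weights have degree $1$. Hence $\Theta^1=\{\gamma_1,\gamma_2,\gamma_3\}$, which is linearly independent. Lemma \ref{lem:trilinear} gives (A), and it gives (B) for the roots of $L$.

\subsection{The remaining roots}
Let $\alpha$ be a simple root outside $L$, with orbit $a$. Its coroot is not in the span of $\Theta^1$, so $\Theta_\alpha$ is empty. The same holds for $\sigma\alpha$, and therefore $\Theta_a$ is empty.

Put $u_{-\alpha}(z)=\varphi_\alpha\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)\in U$, and define a regular function $\kappa_\alpha$ on $L$ by
\[
\lambda(l^{-1}u_{-\alpha}(z)l)=\kappa_\alpha(l)\,z .
\]
By the description of $\lambda$, it does not vanish identically modulo $\varpi$: a matrix unit can be moved by $\SL_2\times\SL_2$ to a matrix of trace $1$. The function is right invariant under $H_0$. It transforms on the left by a character of $B\cap L$, because $u_{-\alpha}$ commutes with $N\cap L$. As $(B\cap L)\eta H_0$ is dense in the special fiber of $L$, it follows that $\kappa_\alpha(\eta)$ is a unit. It lies in $\CO_a$, since $\kappa_{\sigma\alpha}(\eta)=\sigma(\kappa_\alpha(\eta))$.

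If $g\in\SL_2(F_a)$ has bottom row $(x',y)$ with $y\ne0$, then
\[
g=\begin{pmatrix}y^{-1}&*\\0&y\end{pmatrix}\begin{pmatrix}1&0\\x'/y&1\end{pmatrix}.
\]
Since $\eta$ normalizes $U$, the point $\varphi_a(g)\eta$ lies in $\Omega(F)$, with $\nu=v(y)a^\vee$ and $\lambda=\tr_{F_a/F}(\kappa_\alpha(\eta)x'/y)$. This is (B4), with $x=\kappa_\alpha(\eta)x'$.

\subsection{The convergence}
It remains to check (C). Let $\theta=\delta^\varepsilon$ with $\varepsilon>0$. Conjugation by $\eta\in L(\CO)$ preserves the measure on $U(F)$, so \eqref{eq:KH} gives
\[
\|S_0\|_\varepsilon=c\int_{H_0(F)}\Psi(\eta h)\ud h,\qquad\text{where }\Psi(l)=\int_{U(F)}f_\theta(ul)\ud u .
\]
The number $\Psi(1)$ is the Gindikin--Karpelevich integral, that is, a standard intertwining integral of the spherical vector. It is finite because $\theta$ is strictly dominant \cite[Section 3]{C}.

The function $\Psi$ on $L(F)$ is right invariant under $L(\CO)$. Under $(B\cap L)(F)$ it transforms on the left by
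\[
\delta^{\varepsilon+1/2}\delta_Q^{-1}=\delta_{B\cap L}^{\varepsilon+1/2}\,\delta_Q^{\varepsilon-1/2}.
\]
The character $\delta_Q$ of $L(F)$ is trivial on $\eta H_0(F)$. Applying \eqref{eq:KH} to the trilinear model $(L,H_0)$, we conclude that $\|S_0\|_\varepsilon$ is a constant multiple of $\Psi(1)\|S_0^L\|_\varepsilon$. This is finite by Remark \ref{rmk:trilinear}.

Thus (A), (B) and (C) hold for Models 4--10, and the proof of Theorem \ref{main} is complete.

\begin{thebibliography}{KMS}

\bibitem[Bo]{Bo} P. Boisseau, \emph{Distinction of unramified representations and relative Langlands duality}, arXiv:2612.33428.

\bibitem[C]{C} W. Casselman, \emph{The unramified principal series of $p$-adic groups. I. The spherical function}, Compositio Math. 40 (1980), 387--406.

\bibitem[CS]{CS} W. Casselman, J. Shalika, \emph{The unramified principal series of $p$-adic groups. II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

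\bibitem[Ge]{Ge} Y. Ge, \emph{Multiplicity one for five strongly tempered spherical varieties}, arXiv:2610.17888.

\bibitem[Gr]{Gr} B. Gross, \emph{On the motive of a reductive group}, Invent. Math. 130 (1997), 287--313.

\bibitem[H]{H} R. N. Harris, \emph{The refined Gross--Prasad conjecture for unitary groups}, Int. Math. Res. Not. 2014, no. 2, 303--389.

\bibitem[II]{II} A. Ichino, T. Ikeda, \emph{On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal. 19 (2010), 1378--1425.

\bibitem[KMS]{KMS} S. Kato, A. Murase, T. Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. 55 (2003), 1--64.

\bibitem[LM]{LM} E. Lapid, Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015), 448--505.

\bibitem[L]{L} Y. Liu, \emph{Refined global Gan--Gross--Prasad conjecture for Bessel periods}, J. Reine Angew. Math. 717 (2016), 133--194.

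\bibitem[M]{M} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972), 161--174.

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013), 1291--1381.

\bibitem[SV]{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[SW]{SW} Y. Sakellaridis, J. Wang, \emph{Intersection complexes and unramified $L$-factors}, J. Amer. Math. Soc. 35 (2022), 799--910.

\bibitem[T]{T} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem[WZ]{WZ} C. Wan, L. Zhang, \emph{Periods of automorphic forms associated to strongly tempered spherical varieties}, Mem. Amer. Math. Soc. 313, no. 1590. Numbering follows arXiv:2102.03695.

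\end{thebibliography}
\end{document}
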